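# Hopf algebra gauge theory on a spin surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the gauge theory of Meusburger and Wise to arbitrary quasitriangular Hopf algebras, with no assumption on ribbon elements, semisimplicity, dimension or the ground field. A directed ciliated ribbon graph determines a spin structure on its surface. We show that the algebra of observables depends only on this spin surface, and that the algebra of observables on flat connections depends only on the genus and Arf invariant of the closed surface. We then show that the spin structure cannot be forgotten. There is one finite-dimensional complex Hopf algebra for which both algebras detect the Arf invariant in every positive genus.

## 1 Introduction

Our aim is to determine which topological information Hopf algebra gauge theory retains when the gauge Hopf algebra is only assumed to be quasitriangular.

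Meusburger and Wise [MW] attach to a ribbon graph and a Hopf algebra $K$ an algebra of functions on connections, which recovers the lattice algebras of [AGS, BR]. They prove that its gauge invariant part $\mathcal O$ is an invariant of the thickened graph. They also prove that the moduli algebra $\mathcal M$ of observables on flat connections is an invariant of the associated closed surface. The multiplication of functions uses only an $R$-matrix, but both invariance theorems require more:

| | hypotheses in [MW] | invariant of | hypothesis here | invariant of |
|---|---|---|---|---|
| $\mathcal O$ | finite-dimensional, ribbon, characteristic 0 | oriented surface with boundary | quasitriangular | spin surface with boundary |
| $\mathcal M$ | also semisimple, with conditions on the graph | closed oriented surface | quasitriangular | closed spin surface |

One might hope that the two theorems hold unchanged for all quasitriangular Hopf algebras. We show that this fails in every positive genus, and that they hold once the surfaces carry spin structures.

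### Main Results

**1. The algebra of observables is an invariant of spin surfaces with boundary.**

Without a ribbon element, reversing an edge or moving a cilium twists the gauge action by the square of the antipode. These twists are recorded by a spin structure.

**Theorem 1:** Let $K$ be any quasitriangular Hopf algebra over any field. If two graphs define isomorphic spin surfaces with boundary, then their algebras of observables are isomorphic.

**2. The algebra of observables on flat connections is an invariant of closed spin surfaces.**

We define $\mathcal M$ without Haar integrals, for any graph whose spin structure extends over the faces.

**Theorem 2:** Let $K$ be any quasitriangular Hopf algebra over any field. Up to isomorphism, $\mathcal M$ depends only on the genus and the Arf invariant of the closed spin surface.

**3. The spin structure cannot be omitted.**

**Theorem 3:** There is a finite-dimensional quasitriangular Hopf algebra over $\mathbb C$ such that, for every $n\ge1$, even and odd spin structures give

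- non-isomorphic algebras $\mathcal O$ on the surface of genus $n$ with one boundary component, and
- non-isomorphic algebras $\mathcal M$ on the closed surface of genus $n$.

Thus a gauge Hopf algebra has at most two moduli algebras in each genus, and this bound is attained. The remaining hypothesis, quasitriangularity, is itself forced by the axioms of [MW] under a non-degeneracy condition (Proposition 3.3).

**4. Relation to earlier work.**

The closest results are those of Ben-Zvi, Brochier and Jordan [BBJ1, BBJ2]. Using factorisation homology, they obtain invariants of *framed* surfaces from a rigid braided category, and of oriented surfaces from a balanced one. They treat closed surfaces by quantum Hamiltonian reduction. We therefore claim no novelty for pivotal $K$, semisimple or not, and Theorem 1 refines their framed result. The torus is the only closed surface with a framing, so for general $K$ their invariants do not cover the other genera in Theorem 2. We know of no earlier example as in Theorem 3.

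String-net spaces without pivotal structures are studied in [KST, HSS], and non-pivotal Drinfel'd doubles are constructed in [Ha]. The topological meaning of the fourth power of the antipode is explained in [DSS]. Several of our tools are borrowed:

- the coalgebra of connections from [BFK];
- fusion from [Ma, AMM];
- the adjunction of a pivot from [RT];
- the description of spin structures by edge orientations from [CR];
- edge slides from [MV];
- the module in Lemma 6.2 from [AS, F].

### Organisation of the paper

Section 2 describes spin structures on ribbon graphs, and Section 3 constructs the gauge theory. Section 4 treats graph transformations and proves Theorem 1. Section 5 treats holonomy and curvature and proves Theorem 2. Section 6 proves Theorem 3.

## 2 Geometrical background: graphs and spin structures

All graphs are finite, connected, directed and *ciliated*: the edge ends at each vertex are linearly ordered. We write $s(e)$ and $t(e)$ for the starting and target end of an edge $e$. A *bouquet* is a graph with one vertex. A *labelling* is a map $w:E\to\mathbb Z/2$ on the set of edges. The graphs of [MW] correspond to $w=0$.

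A path that enters a vertex through one end and leaves through another makes a *corner*. The corner is *ascending* if the second end comes later in the ordering, and *descending* otherwise.

Thicken $\Gamma$ to an oriented surface with boundary as follows. Draw each vertex as a disc with a constant vector field. Attach the bands, in order, along an arc where the field points outwards. Measure angles so that a path turns by $-\pi$ at a descending corner, and hence by $\pi$ at an ascending one. Extend the field over the band of $e$ so that its core turns by $(2w(e)+1)\pi$, for any integer lift of $w(e)$. A cyclically reduced closed path $c$ then has winding number

$$\operatorname{wind}(c)\equiv\sum_{e\in c}w(e)+\#\{\text{edges traversed backwards}\}+\#\{\text{ascending corners}\}\pmod 2.\tag{2.1}$$

These parities define a spin structure, whose quadratic form is $\operatorname{wind}+1$ on simple closed curves [J]. By (2.1), every spin structure arises from a labelling, and two labellings give the same one exactly if they differ by a coboundary. The spin structure extends over discs glued to the faces exactly if all boundary curves have odd winding number.

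**Definition 2.1.** We use the following operations on labelled graphs.

(a) *Reversal.* Reverse an edge $e$ and add $1$ to $w(e)$.

(b) *Rotation.* Move the first end at a vertex to the last position, and add $1$ to the label of its edge.

(c) *Contraction.* Let $e$ be an edge that is not a loop, with $w(e)=0$ and with $s(e)$ first at its vertex. Remove $e$ and this vertex, and insert the other ends of the vertex in place of $t(e)$.

(d) *Slide.* In a bouquet, let $e\ne e'$ be edges with $t(e')$ immediately after $s(e)$. Replace $e'$ by an edge $e''$ with the same starting end, with $t(e'')$ immediately before $t(e)$, and with label $w(e)+w(e')$.

**Lemma 2.2.** These operations preserve the spin surface.

*Proof.* In (a) and (b), each traversal of the edge changes two terms of (2.1) by one. In (c), a forward traversal of $e$ is preceded by a descending corner, and a backward traversal is followed by an ascending one, so neither contributes. The corner at $t(e)$ keeps its type. In (d), the loop $e''$ is isotopic to $e\circ e'$ and has the same winding number, and the other loops keep theirs. ∎

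By (a), every spin structure is realised with $w=0$ and suitable edge orientations. We use three known facts.

- **(T1)** Any two spines of a compact oriented surface with boundary are related, up to isotopy, by contractions of non-loop edges and their inverses [Har, Hat].
- **(T2)** Any two bouquets embedded as spines of a surface with one boundary component, with cilia at the same boundary point, are related by slides, inverse slides and reversals [Be].
- **(T3)** On a surface with at most one boundary component, the Arf invariant classifies spin structures up to orientation-preserving diffeomorphisms fixing the boundary [J].

## 3 Hopf algebra gauge theory on a labelled ribbon graph

### 3.1 Notation and conventions

Let $(K,R)$ be a quasitriangular Hopf algebra. We use Sweedler notation and put $r=R_{21}=r^1\otimes r^2$, with second copy $\bar r$. Then

$$\begin{gathered}r\,\Delta^{op}(h)=\Delta(h)\,r,\qquad(\Delta\otimes\mathrm{id})r=r_{23}r_{13},\qquad(\mathrm{id}\otimes\Delta)r=r_{12}r_{13},\\ r^{-1}=(\mathrm{id}\otimes S)r=(S^{-1}\otimes\mathrm{id})r,\qquad(S\otimes S)r=r.\end{gathered}\tag{3.1}$$

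The Drinfel'd element $u=S(r^1)r^2$ commutes with $S(u)$, and $S(u)^{-1}=S^2(r^2)r^1$. The element $\gamma=uS(u)^{-1}$ is grouplike and implements $S^4$ [Dr]. We can therefore form the Hopf algebra

$$\tilde K=K\oplus Kg,\qquad\Delta(g)=g\otimes g,\qquad ghg^{-1}=S^2(h),\qquad g^2=\gamma.$$

The identities (3.1) hold in $\tilde K$. Sections 3–5 use only that $g$ is grouplike, implements $S^2$ and satisfies $g^2\in K$. So if $K$ already contains a pivot $g$, one may take $\tilde K=K$ there.

A *coalgebra with legs* is a module coalgebra $C$ over a tensor power of $K$ or $\tilde K$, whose factors we call legs. We write $h_a$ for the action of $h$ in the leg $a$. The operator $r_{a,b'}$ on $C\otimes C$ acts by $r^1$ in leg $a$ of the first factor and by $r^2$ in leg $b$ of the second.

The *coinvariants* of a $K$-module $C$ are $C_K=C/(\ker\epsilon)C$. Coinvariants at one leg form a coalgebra with the remaining legs. We often use that a factor $r$ disappears when an invariant map, such as a counit, is applied to one of its legs.

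### 3.2 Connections and observables

**Lemma 3.1 (Fusion).** Replace two legs $a,b$ of $C$ by one leg $(ab)$, on which $h$ acts by $(h_{(1)})_a(h_{(2)})_b$, and replace $\Delta$ by $r_{b,a'}\Delta$. The result is a coalgebra with legs. Fusion is functorial and associative, and fusions of disjoint pairs commute.

*Proof.* Equivariance is the first identity in (3.1). Both iterated comultiplications equal $r_{b,a'}r_{b',a''}r_{b,a''}\Delta^{(2)}$. Both ways of fusing $a,b,c$ give $r_{c,a'}r_{c,b'}r_{b,a'}\Delta$. The other claims are immediate. ∎

The *edge coalgebra* is $\tilde K$ with comultiplication $k\mapsto\Delta(k)r$, counit $\epsilon$, and two legs

$$h_tk=hk,\qquad h_sk=kS(h).$$

It is equivariant by (3.1) and coassociative by the Yang–Baxter equation.

**Definition 3.2.** Let $\tilde{\mathcal A}_\Gamma$ be the tensor product of one edge coalgebra for each edge, with the ends at each vertex fused in their order. We write $\Delta_\Gamma$ for its comultiplication. The coalgebra of **connections** is the subcoalgebra

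$$\mathcal A_{\Gamma,w}=\bigotimes_{e\in E}Kg^{w(e)}\subset\tilde{\mathcal A}_\Gamma.$$

It is stable under the **gauge transformations** $K^{\otimes V}$, where $V$ is the set of vertices. Its dual is the **algebra of functions**. The dual of its coinvariants is the **algebra of observables** $\mathcal O_{\Gamma,w}$.

For $w=0$ this definition does not involve $g$. The factors $r$ then give exactly the multiplication relations of [MW, §3.4–3.6].

### 3.3 Necessity of the $R$-matrix

The next argument is of the type used for braidings in [JS].

**Proposition 3.3.** Let $K$ be any finite-dimensional Hopf algebra. Let $\Gamma$ consist of two edges $e,e'$ from distinct univalent vertices to a common vertex, with $t(e)<t(e')$. Suppose that $(K\otimes K)^*$ is a module algebra for the gauge action, with unit $\epsilon\otimes\epsilon$ and $(\alpha)_e(\beta)_{e'}=\alpha\otimes\beta$.

Then functions on a single edge multiply by $(\alpha\alpha')(k)=(\alpha\otimes\alpha')(J\Delta^{op}k)$ for some $J\in K\otimes K$. If $J$ is invertible for both edges, then $K$ is quasitriangular.

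*Proof.* The gauge transformations at the univalent vertices generate all connections from $1\otimes1$. Equivariance at these vertices gives the stated product. It also gives $X\in K\otimes K$ with

$$(\beta)_{e'}(\alpha)_e=\big(\alpha(X^2\,\cdot)\big)_e\big(\beta(X^1\,\cdot)\big)_{e'}.$$

Equivariance at the common vertex gives $X\Delta^{op}=\Delta X$ and $J\Delta^{op}=\Delta J$. Evaluating $\beta(\alpha\alpha')=(\beta\alpha)\alpha'$ and $(\beta\beta')\alpha=\beta(\beta'\alpha)$ on $1\otimes1$ gives

$$(\mathrm{id}\otimes\Delta)(X)\,(J_e)_{23}=X_{12}X_{13}(J_e)_{23},\qquad(\Delta\otimes\mathrm{id})(X)\,(J_{e'})_{12}=X_{23}X_{13}(J_{e'})_{12}.$$

Cancel $J_e$ and $J_{e'}$. Unitality gives $(\mathrm{id}\otimes\epsilon)X=1$, so $X$ has inverse $(\mathrm{id}\otimes S)X$. Hence $X_{21}$ is an $R$-matrix. ∎

## 4 Graph transformations and spin invariance

By Lemma 3.1, we may verify a graph transformation on the legs that it involves and perform the other fusions afterwards.

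**Lemma 4.1.**

(a) The involution $T(k)=g^{-1}S(k)$ is an automorphism of the edge coalgebra that exchanges its legs.

(b) Let $C$ have legs $a,b$. Then $g_a$ induces a coalgebra isomorphism from the $K$-coinvariants of the fusion $(ab)$ to those of the fusion $(ba)$.

(c) Let $C$ have a leg $a$, and fuse $(sa)$ in $\tilde K\otimes C$, where $\tilde K$ is the edge coalgebra. Then $\mu(k\otimes c)=k_ac$ is a coalgebra map to $C$. It is invariant at $(sa)$ and sends the leg $t$ to $a$. It induces an isomorphism $(K\otimes C)_K\cong C$.

(d) The map $k\mapsto k_{(1)}\otimes k_{(2)}$ is a map of coalgebras with legs from an edge to two edges $e_1,e_2$ with fused legs $(t_1t_2)$ and $(s_2s_1)$.

(e) Applying $\epsilon$ to an edge is a map of coalgebras with legs.

*Proof.* (a) We have $T(hkS(h'))=h'T(k)S(h)$. Moreover,

$$(T\otimes T)(\Delta(k)r)=(g^{-1}\otimes g^{-1})\,r\,\Delta^{op}(Sk)=\Delta(Tk)\,r.$$

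(b) The coinvariants of $(ab)$ are defined by the relations $h_ac\equiv S(h)_bc$. Those of $(ba)$ are defined by $h_bc\equiv S(h)_ac$, or equivalently by $S^2(h)_ac\equiv S(h)_bc$. The map $g_a$ sends the first set of relations onto the second. Modulo the second,

$$(g_a\otimes g_a)\,r_{b,a'}\Delta=(r^1)_b(S^2r^2)_{a'}\,\Delta g_a\equiv(Sr^1)_a(Sr^2)_{b'}\,\Delta g_a=r_{a,b'}\Delta g_a.$$

(c) The relations at $(sa)$ are $kh\otimes c\equiv k\otimes h_ac$, so $(K\otimes C)_K=K\otimes_KC$. Applying $\mu\otimes\mu$ to the coproduct of $k\otimes c$ gives

$$\Delta(k)\cdot r\cdot(\mathrm{id}\otimes S)(r)\cdot\Delta(c)=\Delta(k_ac).$$

(d) Equivariance is clear. Number the factors $1,2$ in the first copy of the two edges and $3,4$ in the second. The coproduct of $k_{(1)}\otimes k_{(2)}$ is

$$r_{23}(k_{(1)}\otimes k_{(3)}\otimes k_{(2)}\otimes k_{(4)})\,r_{13}r_{24}r_{14}=\Delta^{(3)}(k)\,r_{23}r_{13}r_{24}r_{14}=(\Delta\otimes\Delta)(\Delta(k)r).$$

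(e) The counit is an invariant coalgebra map. ∎

Parts (a)–(c) implement reversal, rotation and contraction, including the changes of labels in Definition 2.1. In addition, the gauge transformation by $g$ at a vertex is a coalgebra isomorphism that normalises the action of $K^{\otimes V}$. It changes $w$ by the coboundary of that vertex.

**Theorem 4.2.** Up to isomorphism, $\mathcal O_{\Gamma,w}$ depends only on the spin surface with boundary of $(\Gamma,w)$.

*Proof.* Reversals, rotations and coboundaries preserve $\mathcal O$. So $\mathcal O$ depends only on the underlying ribbon graph and the spin structure. These three operations also bring any non-loop edge into the position of Definition 2.1(c). Contracting it then preserves the spin structure by Lemma 2.2, and preserves $\mathcal O$ by Lemma 4.1(c). Given an isomorphism of spin surfaces, regard both graphs as spines of one surface and apply (T1). ∎

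## 5 Holonomies and curvature

Choose a root vertex and a maximal tree in $\Gamma$, and contract the tree towards the root as in the last proof. This gives a labelled bouquet with the same spin surface. Its connections are the coinvariants of $\mathcal A_{\Gamma,w}$ at all vertices other than the root. We define curvature after this gauge fixing, and Theorem 5.5 shows that the choices do not matter.

From now on $(\Gamma,w)$ is a bouquet whose spin structure extends over the faces, and $\mathcal A=\mathcal A_{\Gamma,w}$.

### 5.1 Flat connections

A face path leaves the vertex through the end preceding the one through which it entered. After entering through the first end, it leaves through the last. The face containing this exceptional corner is the *outer* face, and we base it there. The other faces are *inner*, and we base each at any of its corners.

The two sides of an edge define commuting left $\tilde K$-coactions on $\tilde{\mathcal A}_\Gamma$:

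$$k\mapsto k_{(1)}\otimes k_{(2)}\quad\text{(forwards)},\qquad k\mapsto T(k_{(2)})\otimes k_{(1)}\quad\text{(backwards)}.$$

Multiply their $\tilde K$-components along a face $f$, with later edges on the left. This gives a coaction $\varphi_f$ and the **holonomy** $\mathrm{Hol}_f=(\mathrm{id}\otimes\epsilon)\varphi_f$.

The map $\varphi_f$ doubles each side in $f$ by Lemma 4.1(a),(d), and merges the new edges at all corners but the base by Lemma 4.1(c). It is therefore a module coalgebra map to the connections on $\Gamma$ with one additional loop $\ell$. For the outer face, $t(\ell)$ is the first end and $s(\ell)$ the last. For an inner face, $t(\ell)$ comes immediately after $s(\ell)$.

Thus $\mathrm{Hol}_f$ is a module coalgebra map to a single loop. The gauge action on this loop is $h_{(1)}kS(h_{(2)})$ for the outer face and $h_{(2)}kS(h_{(1)})$ for an inner face. In each case it fixes the element $1_f$, where

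$$1_f=1\ \text{ for the outer face},\qquad 1_f=g^{-1}\ \text{ for an inner face}.$$

We call $k\in\mathcal A$ **flat at $f$** if

$$(\mathrm{Hol}_f\otimes\mathrm{id})\Delta_\Gamma k=1_f\otimes k.$$

Let $\mathcal A^\flat$ be the space of connections that are flat at all faces. It is a $K$-submodule, and $\Delta_\Gamma\mathcal A^\flat\subset\mathcal A^\flat\otimes\mathcal A$ by coassociativity.

**Lemma 5.1.**

(a) If $k$ is flat at the outer face $f$, then $(\mathrm{id}\otimes\mathrm{Hol}_f)\Delta_\Gamma k=Q^1k\otimes Q^2$, where $Q=R_{21}R$.

(b) Flatness at an inner face $f$ is equivalent to $\varphi_f(k)=g^{-1}\otimes k$, and also to $(\mathrm{id}\otimes\mathrm{Hol}_f)\Delta_\Gamma k=k\otimes g^{-1}$. It does not depend on the base corner.

*Proof.* (a) Let $v$ be the fusion of the ends of $\Gamma$, and let $s,t$ be the ends of $\ell$. The fusion $(tvs)$ contributes the factors $r_{s,t'}r_{s,v'}r_{v,t'}$. Apply counits to the identity stating that $\varphi_f$ is a coalgebra map. Writing $\varphi_f(k)=x\otimes k_0$, we obtain

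$$(\mathrm{Hol}_f\otimes\mathrm{id})\Delta_\Gamma k=xS(r^1)\otimes r^2k_0,\qquad(\mathrm{id}\otimes\mathrm{Hol}_f)\Delta_\Gamma k=r^1k_0\otimes r^2x.$$

By the first formula, flatness means $\varphi_f(k)=r^1\otimes r^2k$. The second formula then gives the claim.

(b) Now $\ell$ lies between two groups of ends. The same computation shows that both expressions arise from $\varphi_f(k)$ by the action of $r$ on the fused loop $\ell$ and on one of these groups. These operators are invertible and fix $g^{-1}\otimes\tilde{\mathcal A}_\Gamma$ pointwise. This proves the equivalences.

Changing the base corner exchanges two commuting coactions, whose $\tilde K$-components we denote by $x$ and $y$. Suppose that $xy\otimes k_0=g^{-1}\otimes k$. Applying the first coaction again gives

$$x_{(1)}y\otimes x_{(2)}\otimes k_0=g^{-1}\otimes x\otimes k_0.$$

Hence $y\otimes k_0=S^{-1}(x)g^{-1}\otimes k_0=g^{-1}S(x)\otimes k_0$. Applying it once more gives $yx\otimes k_0=g^{-1}S(x_{(1)})x_{(2)}\otimes k_0=g^{-1}\otimes k$. ∎

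**Proposition 5.2.** The map $\Delta_\Gamma$ induces a coalgebra structure on $(\mathcal A^\flat)_K$.

*Proof.* Let $\pi:\mathcal A^\flat\to(\mathcal A^\flat)_K$ be the projection. By Lemma 5.1, $(\pi\otimes\mathrm{Hol}_f)\Delta_\Gamma k=\pi(k)\otimes1_f$ for all $k\in\mathcal A^\flat$. By coassociativity, the second factor of $(\pi\otimes\mathrm{id})\Delta_\Gamma k$ is therefore flat. So $(\pi\otimes\pi)\Delta_\Gamma$ is defined on $\mathcal A^\flat$, and it descends by equivariance. ∎

The **moduli algebra** $\mathcal M_{\Gamma,w}$ is the dual of this coalgebra. For finite-dimensional $K$ it equals $(\mathcal A^*/\mathcal I)^{inv}$, where $\mathcal I$ is the right ideal generated by the functions $\alpha\circ\mathrm{Hol}_f-\alpha(1_f)$.

For one face and ribbon $K$, this is the reduction of [BBJ2], with left and right exchanged. For semisimple $K$ in characteristic zero and $g=1$, the ideal $\mathcal I$ is generated by the idempotents $1-\eta\circ\mathrm{Hol}_f$, where $\eta$ is the Haar integral of $K^*$. One then recovers the definition of [MW].

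### 5.2 Invariance of the moduli algebra

Reversals preserve holonomies by construction. We need two further operations.

**Lemma 5.3.** A slide induces an isomorphism of module coalgebras that preserves $\mathcal A^\flat$.

*Proof.* Let $x,y$ be the values on $e,e'$. Doubling $e$ and merging one copy with $e'$ gives the module coalgebra map

$$x\otimes y\mapsto x_{(2)}\otimes x_{(1)}y.$$

Its inverse is $x\otimes y\mapsto x_{(2)}\otimes S^{-1}(x_{(1)})y$.

By Lemma 5.1(b), we may assume that no face is based between $s(e)$ and $t(e')$. The slide replaces the segments $e\circ e'$, $e'^{-1}$, $e^{-1}$ of the face paths by $e''$, $e''^{-1}\circ e$, $e^{-1}$. Their contributions to the holonomies agree, since

$$x_{(1)}y_{(1)}\otimes T(x_{(2)}y_{(2)})x_{(3)}\otimes T(x_{(4)})=x_{(1)}y_{(1)}\otimes T(y_{(2)})\otimes T(x_{(2)}).\qquad∎$$

**Lemma 5.4.** Deleting a loop $\ell$ that bounds an inner face preserves $\mathcal M$.

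*Proof.* Orient $\ell$ along the face. Then $w(\ell)=1$ by (2.1), because the spin structure extends. Let $\mathcal A'$ be the connections on the remaining edges. By Lemma 5.1(b), the connections flat at this face form the subspace $g^{-1}\otimes\mathcal A'$. It is both a left and a right coideal, hence a subcoalgebra.

Deleting $\ell$ maps it isomorphically onto $\mathcal A'$ as a module coalgebra. The other side of $\ell$ contributes $T(g^{-1})=1$ to its face, so all other holonomies are preserved. ∎

**Theorem 5.5.** Up to isomorphism, $\mathcal M_{\Gamma,w}$ depends only on the genus and the Arf invariant of the closed spin surface.

*Proof.* Let $f$ be an inner face. The dual graph is connected, so some edge $e'$ has $f$ on exactly one side. If $f$ has length greater than one, then the next edge $e$ along $f$ differs from $e'$. Orient both edges along $f$ and slide $e'$ along $e$. This shortens $f$.

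After finitely many steps, $f$ is bounded by a single loop, which we delete by Lemma 5.4. In this way we reach a bouquet with one face, without changing $\mathcal M$ or the closed spin surface.

Two such bouquets of equal genus and Arf invariant are spines of the same spin surface, by (T3). By (T2) they are related by slides and reversals. These operations match the labellings too, since the spin structure of a bouquet determines its labelling. Lemma 5.3 completes the proof. ∎

**Corollary 5.6.** If $K$ has a pivot and we take $\tilde K=K$, then $\mathcal O$ and $\mathcal M$ are invariants of oriented surfaces.

*Proof.* In this case $\mathcal A_{\Gamma,w}$ and the holonomies do not depend on $w$. ∎

If $K$ is ribbon, its pivot squares to $\gamma$. Sending $g$ to this pivot then identifies the two choices of $\tilde K$, so Theorems 3 and 4 of [MW] are special cases.

## 6 Dependence on the Arf invariant

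We now work over $\mathbb C$. The example is a ribbon Hopf algebra extended by an automorphism that fixes none of its pivots. A change of spin structure then alters the action of this automorphism, and we detect the change by computing traces.

### 6.1 The gauge Hopf algebra

Let $N=1009$, a prime congruent to $1$ modulo $6$, and let $\omega$ be a primitive cube root of unity. Put $B=\langle c_1\rangle\times\langle c_2\rangle\times\mathbb Z/N$, with $c_1,c_2$ of order four, and put $d=c_1c_2^{-1}$. Let $\chi$ be the character of $B$ with $\chi(c_1)=i$ and $\chi(c_2)=-i$ that is trivial on $\mathbb Z/N$. Then $\chi(d)=-1$.

Let $H$ be the Hopf algebra of dimension $64N$ generated by $B$ and anticommuting elements $x_1,x_2$ of square zero, with

$$bx_1b^{-1}=\chi(b)x_1,\qquad bx_2b^{-1}=\chi(b)^{-1}x_2,$$
$$\Delta x_1=x_1\otimes1+d\otimes x_1,\qquad\Delta x_2=x_2\otimes1+d^{-1}\otimes x_2.$$

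It has an automorphism $\sigma$ of order six. This exchanges $c_1$ and $c_2$, multiplies $\mathbb Z/N$ by a unit of order six, and sends $x_1\mapsto x_2$ and $x_2\mapsto\omega x_1$.

Let $D$ be the Drinfel'd double of $H$, with $R=\sum e_j\otimes e^j$. It is factorisable. It is also ribbon by the criterion of [KR], since $H$ and $H^*$ are unimodular and $S^2$ is conjugation by the involution $c_1^2$. The group $G=\langle\sigma\rangle$ acts on $D$ and fixes $R$. Our Hopf algebra is

$$K=D\rtimes\mathbb C[G],$$

which is quasitriangular with the same $R$.

Embed $A=B\times\hat B$ in $D$ by $(b,\beta)\mapsto b\beta^{-1}$. Put

$$\psi(b,\beta)=\chi(b)\beta(d),\qquad z=(d,\chi),\qquad p=(c_1,\lambda),$$

where $\lambda(c_1)=i$ and $\lambda$ is trivial on the other two factors of $B$. The standard presentation of the double gives the following.

- **(D1)** $D=\Lambda(W)\otimes\mathbb C[A]$ as a vector space, where $W$ has basis $x_1,x_2,y_1,y_2$. The group $A$ acts by $\psi$ on $x_1,y_2$ and by $\psi^{-1}$ on $x_2,y_1$. The only non-zero anticommutators of basis vectors are $\{x_1,y_1\}=1-z$ and $\{x_2,y_2\}=1-z^{-1}$.
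- **(D2)** Each basis vector $v$ has $\Delta v=v\otimes1+d_v\otimes v$ for some $d_v\in A$ with $\psi(d_v)=-1$.
- **(D3)** The element $z$ is central of order four. The character $\psi$ extends to $D$ with $\psi(W)=0$, and $(\psi\otimes\mathrm{id})(R)\cdot(\mathrm{id}\otimes\psi)(R)=z^{-1}$.
- **(D4)** We have $\sigma y_1=y_2$, $\sigma y_2=\omega^{-1}y_1$, $\psi\circ\sigma=\psi^{-1}$ and $\sigma(z)=z^{-1}$. Also $\psi(p)=-1$, so $p$ is a pivot of $D$, and $p\,\sigma(p)^{-1}=z$.

Write $A=A_0\times U$, where $|A_0|=256$ and $|U|=N^2$. Then $D=D_0\otimes\mathbb C[U]$ with $\dim D_0=4096$, and $G$ acts freely on $U\setminus\{1\}$.

### 6.2 Reduction to the double

Fix $n\ge1$. Let $\Gamma$ be the bouquet with loops $a_1,b_1,\dots,a_n,b_n$ and ordering

$$t(a_1)<t(b_1)<s(a_1)<s(b_1)<t(a_2)<\cdots.$$

It has one face. Let $w_+=0$, and let $w_-$ equal $1$ exactly on $a_1$ and $b_1$. By (2.1), their Arf invariants are $0$ and $1$.

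Write $\mathcal A(D)$, $\mathcal O(D)$ and $\mathcal M(D)$ for the theory of $D$ on $(\Gamma,w_+)$. Let $z_e$ denote multiplication by $z$ on the edge $e$. Define two automorphisms of $\mathcal A(D)$ by

$$\tau_+=\sigma,\qquad\tau_-=z_{a_1}z_{b_1}\sigma.$$

Finally put $L=4096^nN^{2n-1}$.

**Lemma 6.1.** The algebra of observables of $K$ on $(\Gamma,w_\pm)$ is the product of the fixed algebra $\mathcal O(D)^{\tau_\pm}$ and an algebra whose simple modules have dimension at most $L$. The same holds for the moduli algebra.

*Proof.* Since $K=\bigoplus_jD\sigma^j$, the connections form a direct sum of gauge-stable subcoalgebras indexed by $\rho\in G^E$. The flat connections decompose accordingly.

Suppose $\rho\ne1$. Then the gauge action of $U$ permutes a basis of the summand freely. So the $U$-coinvariants of the summand, and of any submodule, have dimension at most $(4096N^2)^{2n}/N^2=L^2$. This gives the bound on simple modules.

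The summand $\rho=1$ contributes the $G$-invariant part of the theory of $D$ on $(\Gamma,w_\pm)$. The grouplike element $p^{-1}g$ is central in $\tilde D$. Multiplying the edges $a_1,b_1$ by it identifies the connections for $w_+$ with those for $w_-$. This preserves the holonomy, since each edge is traversed once in each direction. As $\sigma(p^{-1}g)=zp^{-1}g$, it carries $\tau_-$ to the action of $\sigma$. ∎

Let $Y=D^{\otimes n}$, with the adjoint action $h_{(1)}yS(h_{(2)})$ on each factor. Define commuting operators on the first factor by

$$Z(y)=zy,\qquad\Psi(y)=y_{(1)}\psi(y_{(2)}).$$

**Lemma 6.2.** There are isomorphisms $\mathcal O(D)\cong\operatorname{End}_D(Y)$ and $\mathcal M(D)\cong\operatorname{End}(Y_D)$. Under them, $\tau_\pm$ act by conjugation with $\hat\tau_+=\sigma$ and $\hat\tau_-=\Psi Z\sigma$.

*Proof.* **Step 1: one handle.** Let $\pi_a$ and $\pi_b$ be the maps that delete all edges other than $a$ and $b$ respectively. In the loop coalgebra of $a$, the element $1$ is invariant. It is also grouplike, since $r^1S(\bar r^1)\otimes\bar r^2r^2=1\otimes1$. Hence

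$$Y_1=\{k:(\pi_a\otimes\mathrm{id})\Delta_\Gamma k=1\otimes k\}$$

is a submodule and a right coideal. The map $(\pi_a\otimes\pi_b)\Delta_\Gamma$ sends $a\otimes b$ to $aS(r^1)\otimes r^2b$. It is bijective and colinear over the loop $a$. So $Y_1=\{r^1\otimes r^2y:y\in D\}$, and $\pi_b$ identifies $Y_1$ with the adjoint module.

The holonomy of the face is $a_{(1)}T(b_{(2)})T(a_{(2)})b_{(1)}$. Evaluate it on $r^1\otimes r^2y$, using $(\Delta\otimes\Delta)r=r_{23}r_{24}r_{13}r_{14}$. The first two factors $r$ combine to $g^{-1}S(u)^{-1}u=g$. What remains is

$$r^1\bar r^1\,g^{-1}S(y_{(2)})S(\bar r^2)\,g\,r^2y_{(1)}=r^1\bar r^1S^{-1}(y_{(2)})S^{-1}(\bar r^2)r^2y_{(1)}=\epsilon(y)1.$$

The last step uses $r^1\bar r^1\otimes S^{-1}(\bar r^2)r^2=1\otimes1$.

**Step 2: the algebras.** By Step 1, $Y\cong Y_1^{\otimes n}$ is a submodule and right coideal of $\mathcal A(D)$ on which the holonomy equals $\epsilon\cdot1$. It therefore consists of flat connections. It is a left $\mathcal A(D)^*$-module via $x\cdot y=(\mathrm{id}\otimes x)\Delta_\Gamma y$.

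The algebra $\mathcal A(D)^*$ is the graph algebra $\mathcal L_{n,0}(D)$ of [AGS], by [MW, §3.6]. For a finite-dimensional factorisable ribbon Hopf algebra, this is a matrix algebra [F]. Comparing dimensions gives $\mathcal A(D)^*=\operatorname{End}(Y)$. The coaction on $Y$ is equivariant, so gauge transformations act on $\operatorname{End}(Y)$ by the adjoint action. Hence $\mathcal O(D)=\operatorname{End}_D(Y)$.

By Lemma 5.1(a), the function $\alpha\circ\mathrm{Hol}_f$ acts on $Y$ as $Q^1\alpha(Q^2)$. These elements exhaust $D$, by factorisability. Thus $\mathcal I=\operatorname{Hom}(Y,(\ker\epsilon)Y)$, and

$$\mathcal M(D)=\operatorname{Hom}_D(Y,Y_D)=\operatorname{End}(Y_D).$$

**Step 3: the automorphisms.** The coalgebra automorphisms $\sigma$ and $z_{b_1}$ preserve $Y$. They are therefore implemented by their restrictions $\sigma$ and $Z$.

For $z_{a_1}$, consider the gauge invariant function $\Omega=\psi\circ\pi_{b_1}$. Put $\kappa=(\psi\otimes\mathrm{id})r$ and $\kappa'=(\mathrm{id}\otimes\psi)r$. Applying $\Omega$ turns each remaining factor $r$ in $\Delta_\Gamma$ into one of these grouplike elements or its inverse. On the first handle we obtain

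$$(\mathrm{id}\otimes\Omega)\Delta_\Gamma(a\otimes b)=a\kappa'^{-1}\otimes\Psi(b),$$
$$(\Omega\otimes\mathrm{id})\Delta_\Gamma(a\otimes b)=a\kappa\otimes\kappa^{-1}\psi(b_{(1)})b_{(2)}\kappa=a\kappa\otimes\Psi(b).$$

The other handles are unaffected. The first formula shows that $\Omega$ acts on $Y$ as $\Psi$. Since $\kappa'\kappa=z^{-1}$, the two formulas together give $x\circ z_{a_1}=\Omega^{-1}x\Omega$ for every function $x$. ∎

By (D4), $\sigma$ inverts $Z$ and $\Psi$. Hence $\hat\tau_-^2=\hat\tau_+^2=\sigma^2$, and $\hat\tau_-^j=\Psi Z\sigma^j$ for odd $j$.

### 6.3 The trace computation

For odd $j$ and $a\in A$, the operator $a\sigma^j$ exchanges the lines of $x_1$ and $x_2$, and its square acts on them by $\omega^j$. It acts in the same way on $y_1,y_2$, with $\omega^{-j}$. Its trace on $\Lambda(W)$ is therefore

$$\delta_j=(1-\omega^j)(1-\omega^{-j}),\qquad\delta_1=\delta_5=3,\qquad\delta_3=0.$$

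Below we use the convention $0^0=1$.

**Lemma 6.3.** The $D$-module $Y$ is a direct sum of two $\hat\tau_\pm$-stable submodules $X$ and $Y'$. On $X$, the space $W$ acts by zero and $\hat\tau_+=\hat\tau_-$. The module $Y'$ is free over $\Lambda(W)$. Put $X'=Y'/WY'$. Then:

(a) For odd $j$ and all $a\in A$,

$$\operatorname{tr}(a\hat\tau_\pm^j|X)=8^n\delta_j^n,\qquad\operatorname{tr}(a\hat\tau_\pm^j|X')=8^n\delta_j^{n-1}(\pm2^n-1).$$

(b) Each non-zero $A$-isotypic component of $X'$ has the form $X_0\otimes\mathbb C[U^n]$ with $\dim X_0\ge4096^n/137$. The trivial component is non-zero.

*Proof.* Decompose one factor $D$ under $Z$ and $\Psi$. The eigenspace for a pair $\zeta=(\zeta_1,\zeta_2)$ of fourth roots of unity is $\mathrm{Cl}_\zeta\otimes\mathbb C[A]_\zeta$. Here $\mathrm{Cl}_\zeta$ is the Clifford algebra obtained from (D1) by setting $z=\zeta_1$, and $\dim\mathbb C[A]_\zeta=16N^2$.

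The adjoint action is trivial on $\mathbb C[A]_\zeta$. The element $z$ acts trivially, so $W$ acts through $\Lambda(W)$. By (D2), a basis vector $v$ acts on a monomial $m\in\mathrm{Cl}_\zeta$ by

$$m\mapsto vm-(-1)^{|m|}\zeta_2^{\pm1}mv.$$

There are three cases.

- If $\zeta=(1,1)$, then $W$ acts by zero.
- If $\zeta_2\ne1$, the leading term is a non-zero multiple of $v\wedge m$. So $1$ generates $\mathrm{Cl}_\zeta$ freely over $\Lambda(W)$.
- If $\zeta_2=1\ne\zeta_1$, then $W$ acts by contractions for a non-degenerate form. So the antisymmetrised top element is a free generator.

In the last two cases $A$ fixes the generator. The automorphism $\sigma$ sends the eigenspace $\zeta$ to $\zeta^{-1}$. If $\zeta\in\{\pm1\}^2$, it also fixes the generator, since $\det(\sigma|W)=1$.

Now decompose all $n$ factors of $Y$. Let $X$ be the summand in which every pair $\zeta$ equals $(1,1)$, and let $Y'$ be the sum of the others. The tensor product of a module induced from the group algebra with any module is again induced. Hence $Y'$ is free, and

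$$X=\Lambda(W)^{\otimes n}\otimes\mathbb C[A]_{(1,1)}^{\otimes n},\qquad X'\cong\Lambda(W)^{\otimes(n-1)}\otimes\bigoplus_{(\zeta^1,\dots,\zeta^n)\ne1}\ \bigotimes_{l=1}^n\mathbb C[A]_{\zeta^l}.$$

This identification respects $A$, and it respects $\sigma$ on each $\sigma$-stable summand.

(a) Only summands with all $\zeta^l\in\{\pm1\}^2$ contribute to the traces. For odd $j$, the solutions of $a\,\sigma^j(a)^{-1}=z^m$ in $A$ form the coset $p^mA_0^\sigma$. It has $16$ elements. Since $A_0^\sigma=\{a\sigma(a):a\in A_0\}$, they all satisfy $\psi(a)=(-1)^m$. Therefore

$$\operatorname{tr}(\sigma^j|\mathbb C[A]_\zeta)=4\sum_{m\in\mathbb Z/4,\ (-1)^m=\zeta_2}\zeta_1^m.$$

This gives the following traces.

| $\zeta$ | $(1,1)$ | $(-1,1)$ | $(1,-1)$ | $(-1,-1)$ | sum |
|---|---|---|---|---|---|
| $\sigma^j$ | $8$ | $8$ | $8$ | $-8$ | $16$ |
| $\Psi Z\sigma^j$ | $8$ | $-8$ | $-8$ | $-8$ | $-16$ |

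The sum over all $n$-tuples is $\pm16^n$, and the trivial tuple contributes $8^n$. This proves (a).

(b) For $m\ge1$, the multiplicity of $\psi^k$ in $\Lambda(W)^{\otimes m}$ is

$$\tfrac14\big(16^m+2\cdot4^m\cos(\pi k/2)\big)\ge16^m/8.$$

For $m=0$, only the trivial character occurs, with multiplicity one. Hence

$$\dim X_0\ge\tfrac18\,16^{n-1}(256^n-16^n)\ge4096^n/137.\qquad∎$$

**Theorem 6.4.** For every $n\ge1$, the labellings $w_+$ and $w_-$ give non-isomorphic algebras of observables and non-isomorphic moduli algebras for $K$.

*Proof.* For a finite-dimensional algebra, let $\nu$ be the sum of the squared dimensions of its simple modules of dimension greater than $L$. We show that $\nu$ separates the algebras. By Lemma 6.1, it suffices to consider $\mathcal O(D)^{\tau_\pm}$ and $\mathcal M(D)^{\tau_\pm}$.

By Lemma 6.3, the indecomposable summands of $Y$ are one-dimensional or free of rank one over $\Lambda(W)$. Lemma 6.2 then gives

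$$\mathcal O(D)/\mathrm{rad}=\operatorname{End}_A(X)\times\operatorname{End}_A(X'),\qquad\mathcal M(D)=\operatorname{End}(X_A\oplus X'_A).$$

Taking fixed points of a finite group is exact and preserves semisimplicity, so we may work modulo the radical. The factor $\operatorname{End}_A(X)$ contributes equally for both signs. Let $\mathcal B$ denote either $\operatorname{End}_A(X')$ or $\mathcal M(D)$.

By Lemma 6.3(b), each simple factor of $\mathcal B$ has the form $\operatorname{End}(X_0\otimes\mathbb C[U^n])$ with $\dim X_0\ge4096^n/137$. The simple modules of $\mathcal B^{\tau_\pm}$ are the isotypic components of these spaces under their stabilisers in $\mathbb Z/6$. The module $\mathbb C[U^n]$ contains $(N^{2n}-1)/6$ copies of the regular representation of $G$. So each such component has dimension at least

$$\frac{4096^n(N^{2n}-1)}{822}>L.$$

Consequently

$$\nu(\mathcal B^{\tau_\pm})=\dim\mathcal B^{\tau_\pm}=\frac16\sum_{j=0}^5\operatorname{tr}(\tau_\pm^j|\mathcal B).$$

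The terms with even $j$ agree for the two signs. For odd $j$, we average Lemma 6.3(a) over $A$ and obtain

$$\operatorname{tr}(\tau_\pm^j|\operatorname{End}_AX')=64^n\delta_j^{2n-2}(\pm2^n-1)^2,$$
$$\operatorname{tr}(\tau_\pm^j|\mathcal M(D))=64^n\delta_j^{2n-2}(\delta_j-1\pm2^n)^2.$$

The difference $\nu_+-\nu_-$ is therefore

$$-\tfrac23\,128^n\big(2\cdot9^{n-1}+0^{n-1}\big)\ \text{ for }\mathcal O,\qquad\tfrac23\,128^n\big(4\cdot9^{n-1}-0^{n-1}\big)\ \text{ for }\mathcal M.$$

Neither expression vanishes. ∎

This proves Theorem 3. By Corollary 5.6, the Hopf algebra $K$ has no pivot. We have not decided whether a Hopf algebra without a pivot must always detect some spin structure. Nor have we determined which spin structures can be separated on surfaces with several boundary components.
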